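\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bz}{{\bar z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Minimal surfaces of constant curvature]{Minimal surfaces of constant curvature in symmetric spaces of non-compact type}
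\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every minimal surface of constant Gauss curvature in a complex hyperbolic space of any dimension, or in any other non-compact symmetric space of rank one, is totally geodesic. The result is local and is false in every higher rank. In arbitrary rank we prove that the curvature must be that of some totally geodesic surface. As an application, closed minimal surfaces of constant curvature in non-positively curved locally symmetric spaces are totally geodesic.
\end{abstract}

\maketitle

\section{Introduction}

The symmetric spaces of non-compact type and rank one are the real, complex and quaternionic hyperbolic spaces and the Cayley hyperbolic plane. Each contains totally geodesic copies of the hyperbolic plane, which are minimal surfaces of constant Gauss curvature. We prove that there are no others (Theorem~\ref{thm:rankone}). The surface may be an arbitrarily small piece, and nothing is assumed about its codimension or its K\"ahler angle.

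The classification of minimal surfaces of constant curvature goes back to Bor\r{u}vka; see Kenmotsu's account \cite{Ken} of the problem in real and complex space forms. Bryant \cite{Bry} settled it for real space forms, and showed in particular that in real hyperbolic space such surfaces are totally geodesic. In the complex hyperbolic space $\C H^n$ the same conclusion is due to Calabi \cite{Cal} for holomorphic curves, to Ohnita \cite{Ohn} when the K\"ahler angle is constant, and to Kenmotsu and Masuda \cite{KM} when $n=2$. As far as we know, the problem has remained open in $\C H^n$ for all $n\geq3$, as well as in the quaternionic and Cayley spaces. One difficulty is that a proof has to use the finite dimension of the target, since infinite dimensional real hyperbolic space contains minimal surfaces of every constant curvature $K\leq-1$ \cite{MP}.

In higher rank there are surfaces which are not totally geodesic. Daniel \cite{Dan} classified them in $H^2\times\R$, and Mok \cite{Mok} constructed non-standard holomorphic isometries of the disc into polydiscs. Chan and Mok \cite{CM} proved that holomorphic isometries of the disc into bounded symmetric domains become totally geodesic at a general boundary point. We obtain a statement of this kind with no holomorphicity assumption and for every symmetric space of non-positive curvature. A harmonic map of constant energy density from a piece of the hyperbolic plane extends to the whole plane, and a sequence of its translates converges to a totally geodesic map (Theorem~\ref{thm:limit}). Consequently the curvature of a minimal surface of constant curvature takes one of finitely many values determined by the target, and closed examples are totally geodesic.

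Our use of holomorphic differentials and finite type has a precedent in the work of Carberry and Turner \cite{CT} on superconformal tori in de Sitter spaces, which builds on \cite{BPW,BFPP}. They record a harmonic map by its successive $z$-derivatives and read off a holomorphic differential. On a torus this differential is constant, which puts the associated family of flat connections into a normal form, and the map turns out to be of finite type: it is governed by ordinary differential equations in finitely many variables. We use similar ingredients in a different order. There is no lattice, and it is the curvature condition that confines the $z$-derivatives to a finite dimensional variety. From this we deduce that, on a minimal set for the action of the affine group of the upper half-plane, every holomorphic differential which is rational in the derivatives vanishes. This is the main step. The normal form then follows, and shows that the invariants of the map are rational functions.

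Several ideas are borrowed. The potential and its dressing action come from \cite{DPW,BP}, and nilpotent potentials are familiar from \cite{BG}. We construct invariants as in Rosenlicht's theorem \cite{Ros}. Treating $z$ and $\bz$ as independent variables in an algebraic identity is the method of Calabi \cite{Cal}, Webster \cite{Web} and Umehara \cite{Ume}. Rescaling at a general boundary point is used in \cite{CM}.

Some questions remain in higher rank. We do not classify the surfaces which occur. Nor do we know whether their second fundamental form tends to zero along almost every geodesic, as it does in the holomorphic case.

In section~\ref{sec:potential} we describe harmonic maps of constant energy density by their potentials and show that they extend to the hyperbolic plane. Section~\ref{sec:finite} contains the finite type property and the vanishing of holomorphic differentials. In section~\ref{sec:dressing} we produce totally geodesic limits, and section~\ref{sec:applications} gives the applications to minimal surfaces.

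\section{Harmonic maps of the hyperbolic plane with constant energy density}\label{sec:potential}

Let $\g$ be the associative algebra of block diagonal complex matrices with blocks of sizes $n_1,\ldots,n_r$. Let $G$ be its group of units and $U\subset G$ the unitary subgroup. For fixed real numbers $t_s\geq1$ put
\[
\langle a,b\rangle=\sum_s t_s\tr(a_sb_s^*),\qquad |a|^2=\langle a,a\rangle .
\]
The operator norm of $a$ is at most $|a|$. Restricted to Hermitian matrices, this product defines an invariant metric on $G/U$.

Let $N$ be a simply connected symmetric space of non-positive curvature. After its metric is multiplied by a constant, $N$ is a totally geodesic orbit in some $G/U$. Indeed, one uses the adjoint representation for each irreducible factor and blocks of size one for the Euclidean factor, and chooses the $t_s$ to match the scales. We therefore work with maps into $G/U$.

Let $\varphi$ map a plane domain into $G/U$. For a local lift $F$ to $G$ write
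\[
F^{-1}dF=(A+\theta)\,dz+(-A^*+\theta^*)\,d\bz,\qquad
\nabla_z=\partial_z+\ad A,\quad \nabla_\bz=\partial_\bz-\ad A^* .
\]
Then $\varphi$ is harmonic if and only if $(A+\lambda^{-1}\theta)\,dz+(-A^*+\lambda\theta^*)\,d\bz$ is flat for all $\lambda\in\C^*$, that is
\begin{equation}\label{eq:hitchin}
\nabla_\bz\theta=0,\qquad \partial_zA^*+\partial_\bz A+[A,A^*]=[\theta,\theta^*].
\end{equation}
In particular $[\nabla_\bz,\nabla_z]=\ad[\theta,\theta^*]$. Harmonic maps are real analytic, and we use real analytic lifts.

Let $\HH$ be the upper half-plane with coordinate $z=x+iy$ and metric $|dz|^2/y^2$. Since $|\varphi_x|^2+|\varphi_y|^2=4|\theta|^2$, the energy density is a non-zero constant when
\begin{equation}\label{eq:constant}
|\theta|^2=c/y^2
\end{equation}
for some $c>0$. We fix $c$ and call a harmonic map satisfying \eqref{eq:constant} a \emph{solution}. It is totally geodesic exactly when $(\nabla_z-i/y)\theta=0$. A minimal surface of constant curvature $K<0$ is locally a conformal solution with $c=1/(2|K|)$.

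We collect the successive $z$-derivatives of $\varphi$ into its \emph{potential} at $z$,
\[
\eta(z)=\sum_{k\geq0}\eta_k(z)\,\zeta^k\in\g[[\zeta]],\qquad \eta_k=\frac1{k!}\nabla_z^k\theta .
\]
A change of lift conjugates $\eta(z)$ by an element of $U$. Commuting $\nabla_\bz$ past $\exp(\zeta\nabla_z)$ and using $\nabla_\bz\theta=\nabla_z\theta^*=0$, we find
\begin{equation}\label{eq:lax}
\nabla_z\eta=\partial_\zeta\eta,\qquad
\nabla_\bz\eta=\Bigl[\Bigl[\int_0^\zeta\eta\,d\zeta,\ \eta_0^*\Bigr],\eta\Bigr].
\end{equation}

The potential at one point $z_0$ determines $\varphi$ up to the action of $G$. To see this put $\zeta=z-z_0$ and $\omega=\bar\zeta$. Pass to a holomorphic frame which agrees with the given one at $z_0$, and let $h(\zeta,\omega)$ be its Gram matrix. Multiplying the frame by $h(\zeta,0)^{-1}$, we arrange that $h(\zeta,0)=h(0,\omega)=1$. In this frame $\nabla_z=\partial_\zeta+\ad(h^{-1}\partial_\zeta h)$, so $\theta$ is the series $\eta=\eta(z_0)$. With $\eta^*=\sum\eta_k^*\omega^k$, equation \eqref{eq:hitchin} becomes
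\begin{equation}\label{eq:goursat}
\partial_\omega(h^{-1}\partial_\zeta h)=[\eta,h^{-1}\eta^*h],\qquad h(\zeta,0)=h(0,\omega)=1 .
\end{equation}
Equivalently,
\begin{equation}\label{eq:integral}
B=\int_0^\omega[\eta,h^{-1}\eta^*h]\,d\omega,\qquad
h=1+\int_0^\zeta hB\,d\zeta,\qquad h^{-1}=1-\int_0^\zeta Bh^{-1}d\zeta .
\end{equation}
For any $\eta\in\g[[\zeta]]$ these equations have a unique formal solution. By induction, the coefficient of $\zeta^a\omega^b$ in $h^{\pm1}$ is a polynomial in $\eta_0,\ldots,\eta_{a-1}$ and $\eta_0^*,\ldots,\eta_{b-1}^*$. By uniqueness $h(\zeta,\bar\zeta)$ is Hermitian.

In this frame $|\theta|^2=\sum t_s\tr(\eta h^{-1}\eta^*h)_s$. Hence, for $z_0=i$, condition \eqref{eq:constant} is a system
\begin{equation}\label{eq:relations}
\langle\eta_a,\eta_b\rangle+P_{ab}(\eta_0,\ldots,\eta_{a-1};\eta_0^*,\ldots,\eta_{b-1}^*)=c_{ab}\qquad(a,b\geq0).
\end{equation}
Here the $P_{ab}$ are $U$-invariant polynomials and $\sum c_{ab}\zeta^a\omega^b=c\,(1+(\zeta-\omega)/2i)^{-2}$.

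Let $P$ be the group of maps $p(z)=az+b$ with $a>0$ and $b\in\R$. It acts simply transitively on $\HH$, and we write $p_z$ for the element taking $i$ to $z$.

\begin{theorem}\label{thm:extension}
Every $\eta\in\g[[\zeta]]$ satisfying \eqref{eq:relations} is the potential at $i$ of a solution defined on all of $\HH$. In particular every solution on a connected open subset of $\HH$ extends to $\HH$.
\end{theorem}

\begin{proof}
Write $u\ll v$ if the operator norm of each coefficient of $u$ is at most the corresponding coefficient of $v$. Put
\[
X(\zeta)=\sum_k\frac{|\eta_k|}{k+1}\zeta^{k+1},\qquad \mu=\bigl(1-4X(\zeta)X(\omega)\bigr)^{-1/2}.
\]
We claim that $h^{\pm1}\ll\mu$. Suppose this holds in total degree less than $n$. In the same range of degrees \eqref{eq:integral} gives $B\ll2X'(\zeta)X(\omega)\mu^2$. So $hB$ and $Bh^{-1}$ are majorised there by $2X'(\zeta)X(\omega)\mu^3=\partial_\zeta\mu$, and integration gives the claim in degree $n$.

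It follows that $\sum P_{ab}\zeta^a\omega^b\ll X'(\zeta)X'(\omega)(\mu^2-1)$. Let $[\,\cdot\,]_k$ denote the $k$th Taylor coefficient. Since $|c_{kk}|\leq c(k+1)^2$, equation \eqref{eq:relations} with $a=b=k$ gives
\[
|\eta_k|^2\leq c(k+1)^2+\sum_{m\geq1}4^m[X'X^m]_k^2,
\]
and therefore
\[
|\eta_k|\leq\Bigl[\frac{\sqrt c}{(1-\zeta)^2}+\frac{2XX'}{1-2X}\Bigr]_k .
\]
The right side involves only $|\eta_0|,\ldots,|\eta_{k-1}|$. By induction $X$ is majorised by the analytic solution of
\[
Z'=\frac{\sqrt c}{(1-\zeta)^2}\cdot\frac{1-2Z}{1-4Z},\qquad Z(0)=0 .
\]
Thus $\eta$ and $h^{\pm1}$ converge for $|\zeta|,|\omega|<\rho$, where $\rho\in(0,1)$ depends only on $c$. The matrix $h(\zeta,\bar\zeta)$ is Hermitian, invertible and equal to $1$ at the origin, so it is positive definite. We obtain a solution on $|z-i|<\rho$ with potential $\eta$.

Composing with elements of $P$, we see that every germ of a solution, at any point of $\HH$, extends to a hyperbolic disc of a fixed radius about that point. So it can be continued along every path, and the monodromy theorem completes the proof.
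\end{proof}

Let $\cS$ be the set of solutions on $\HH$ modulo $G$, with the topology of smooth convergence on compact sets. Solutions are uniformly Lipschitz, so $\cS$ is compact and metrisable by elliptic regularity. The group $P$ acts continuously on $\cS$ by composition.

For $a\in\C^*$ define $\delta_a$ on $\g[[\zeta]]$ by $(\delta_a\eta)_k=a^{k+1}\eta_k$. The potential of $\varphi\circ p_z$ at $i$ is
\[
j(z)=\delta_y\eta(z),
\]
so $j(z)$ satisfies \eqref{eq:relations} for every $z\in\HH$.

Let $\cA$ be the algebra of $U$-invariant complex polynomials in the entries of the $\eta_k$ and $\eta_k^*$. For $f\in\cA$ put $f[\varphi](z)=f(j(z))$. This is a bounded real analytic function on $\HH$ which depends continuously on $\varphi\in\cS$, and $f[\varphi\circ p]=f[\varphi]\circ p$. Invariant polynomials separate the orbits of a compact group, so the numbers $f[\varphi](i)$ determine the point $\varphi$ of $\cS$. Finally, by \eqref{eq:lax} there are derivations of $\cA$ which induce $y\partial_z$ and $y\partial_\bz$ on the functions $f[\varphi]$, for all $\varphi$ simultaneously.

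\section{Finite type and holomorphic differentials}\label{sec:finite}

Let $\cM\subset\cS$ be a \emph{minimal set}, that is, a non-empty closed $P$-invariant set in which every orbit is dense. By compactness the closure of any orbit contains one. The ideal
\[
I=\{f\in\cA: f[\varphi]\equiv0\}
\]
is the same for all $\varphi\in\cM$, and it is preserved by the two derivations. We call $\psi\in\cS$ a \emph{specialisation} of $\cM$ if $f[\psi]\equiv0$ for all $f\in I$. By analyticity it is enough that $f[\psi](i)=0$ for all $f\in I$.

\begin{lemma}\label{lem:finite}
Let $\varphi\in\cM$. There are an integer $L$, a polynomial $\Delta\in\cA\setminus I$ in $\eta_0,\ldots,\eta_L$ and their adjoints, and a semi-algebraic set $Y\subset\g^{L+1}\cap\{\Delta\neq0\}$ with the following properties.
\begin{enumerate}
\item Wherever $\Delta[\varphi](z)\neq0$, the point $(j_0(z),\ldots,j_L(z))$ lies in $Y$, and each $j_a(z)$ is given by a fixed polynomial in $j_0(z),\ldots,j_L(z)$, their adjoints and $\Delta^{-1}$.
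\item At any point of $Y$, the same polynomials define the potential at $i$ of a specialisation of $\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be the maximum over $z$ of the dimension of the span of all the $j_a(z)$. Choose $l_1<\cdots<l_d=L$ so that the Gram determinant $\Delta$ of $j_{l_1},\ldots,j_{l_d}$ does not vanish identically. Where $\Delta\neq0$, each $j_a$ lies in the span of these vectors, so it is determined by the products $\langle j_a,j_{l_s}\rangle$. For $a>L$, equation \eqref{eq:relations} expresses these products in terms of $j_0,\ldots,j_{a-1}$ and their adjoints. Induction on $a$ gives the polynomials in (1).

Substitute them into the elements of $I$, and let $Y$ be the common zero set in $\{\Delta\neq0\}$ of the resulting functions. It is the intersection of $\{\Delta\ne0\}$ with a real algebraic set, and it contains the points in (1). The relations \eqref{eq:relations} belong to $I$, so (2) follows from Theorem~\ref{thm:extension}.
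\end{proof}

We shall use the following facts about semi-algebraic sets \cite[Chapter 2]{BCR}. Their closures, relative interiors and images under rational maps are semi-algebraic, and taking the real Zariski closure does not increase dimension.

\begin{theorem}\label{thm:vanishing}
Let $\varphi\in\cM$, let $f\in\cA$ and $g\in\cA\setminus I$, and let $k\neq0$ be an integer. If
\[
q_\varphi=y^{-k}f[\varphi]/g[\varphi]
\]
is holomorphic where $g[\varphi]\neq0$, then $f\in I$.
\end{theorem}

\begin{proof}
Suppose $f\notin I$. Exchanging $f$ and $g$ if necessary, we may assume $k>0$.

After clearing denominators, the equation $\partial_\bz q_\varphi=0$ says that a certain polynomial lies in $I$. So the same equation holds for $q_\psi=y^{-k}f[\psi]/g[\psi]$ whenever $\psi$ is a specialisation with $g[\psi]\not\equiv0$. Such a $q_\psi$ is meromorphic on all of $\HH$. Indeed, near any point its complexification is a quotient of holomorphic functions of $(z,w)$ which does not depend on $w$. Moreover
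\begin{equation}\label{eq:jets}
y^{k+l}q_\psi^{(l)}=f_l[\psi]/g[\psi]^{l+1}
\end{equation}
with $f_l\in\cA$ independent of $\psi$, and $q_{\psi\circ p}(z)=a^kq_\psi(az+b)$ for $p(z)=az+b$.

\smallskip
\emph{The differential equations satisfied by $q_\varphi$ are autonomous and homogeneous.}
Fix $m$ and $d$. For $\psi\in\cM$ let $R_\psi$ be the space of polynomials $Q(z,u_0,\ldots,u_m)$ of degree at most $d$ such that $Q(z,q_\psi,\ldots,q_\psi^{(m)})\equiv0$. Then $R_{\psi\circ p}$ is obtained from $R_\psi$ by the substitution $z\mapsto az+b$, $u_l\mapsto a^{-k-l}u_l$. If $\psi_\nu\to\psi$, then by \eqref{eq:jets} any limit of elements of $R_{\psi_\nu}$ lies in $R_\psi$.

Choose $\psi_0$ with $\dim R_{\psi_0}$ maximal. Translations act unipotently on polynomials, and dilations act diagonally with real weights. Letting first $b\to\infty$ and then $a\to\infty$, we see that the closure of the orbit of $R_{\psi_0}$ in the Grassmannian contains a $P$-invariant subspace $R$. The set $\{\psi\in\cM:R\subset R_\psi\}$ is closed and invariant, and it is non-empty by compactness. Hence it is all of $\cM$, and $R_\psi=R$ for all $\psi$ by maximality.

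This holds for every $d$. Write $q=q_\varphi$ and $J=(q,q',\ldots,q^{(m)})$. We conclude that the Zariski closure of the curve $(z,J(z))$ has the form $\C\times V_m$. Here $V_m\subset\C^{m+1}$ is irreducible and invariant under the action $a\cdot u=(a^{k+l}u_l)_l$ of $\C^*$.

\smallskip
\emph{The points $\Gamma(z)=y\cdot J(z)$ are dense in $V_m$ for the real Zariski topology.}
Suppose that a polynomial $Q(u,\bar u)$ vanishes at all these points. Treating $z$ and $\bz$ as independent gives
\[
Q\Bigl(\frac{z-\bar w}{2i}\cdot J(z),\ \frac{z-\bar w}{2i}\cdot\overline{J(w)}\Bigr)=0 .
\]
For fixed $w$ this is a polynomial relation on the curve $(z,J(z))$, so we may replace $(z,J(z))$ by any point of $\C\times V_m$. Having done so, we may do the same with $(w,J(w))$. Taking $z=w=i$ shows that $Q(u,\bar u)=0$ on $V_m$.

By \eqref{eq:jets} and Lemma~\ref{lem:finite}(1), all the functions $y^{k+l}q^{(l)}$ are rational in a fixed finite set of functions. So they are algebraically dependent, and by the density just proved $V_m\neq\C^{m+1}$ for large $m$. Take the least such $m$ and write $V=V_m$. Since $q\not\equiv0$ we have $m\geq1$. Then $V$ is the zero set of an irreducible weighted homogeneous polynomial $Q_0$, and $\partial Q_0/\partial u_m$ does not vanish identically on $V$. By homogeneity and \eqref{eq:jets}, the equation
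\begin{equation}\label{eq:ode}
Q_0(q,q',\ldots,q^{(m)})=0
\end{equation}
also says that a certain polynomial lies in $I$. Hence every $q_\psi$ as above satisfies it.

\smallskip
\emph{The function $q$ extends across the real axis.}
Let $S\subset V$ be the set of points $(q_\psi(i),\ldots,q_\psi^{(m)}(i))$, where $\psi$ runs over the specialisations given by points of $Y$ for which $g[\psi](i)\neq0$. This set is semi-algebraic, and it contains $\Gamma(z)$ whenever $(\Delta g)[\varphi](z)\neq0$.

The boundary of $S$ in $V$ is semi-algebraic and has empty interior in $V$. So its dimension is less than $2m$, and it lies in a proper real algebraic subset of $V$. By Zariski density there is therefore a point $z_0$ such that $\Gamma(z_0)$ is interior to $S$ and $\partial Q_0/\partial u_m\neq0$ at $\Gamma(z_0)$. Replacing $\varphi$ by $\varphi\circ p_{z_0}$, we may assume $z_0=i$.

For small $\varepsilon>0$ the point $J(i-i\varepsilon)$ of $V$ is close to $J(i)=\Gamma(i)$, so it lies in $S$. Let $\psi$ be a corresponding specialisation. The functions $q_\psi(z)$ and $q(z-i\varepsilon)$ both solve \eqref{eq:ode}. They have the same $m$-jet at $i$, and at this jet $\partial Q_0/\partial u_m\neq0$. Hence they coincide. As $q_\psi$ is meromorphic on $\HH$, the function $q$ extends meromorphically to $y>-\varepsilon$.

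\smallskip
To finish, choose $x_0\in\R$ which is not a pole of $q$, and let $\varphi_s(z)=\varphi(x_0+sz)$. Then $q_{\varphi_s}(z)=s^kq(x_0+sz)\to0$ as $s\to0$. Any limit $\varphi'\in\cM$ of the $\varphi_s$ has $f[\varphi']=0$ on the dense set where $g[\varphi']\neq0$. So $f\in I$, a contradiction.
\end{proof}

\section{Dressing orbits and totally geodesic limits}\label{sec:dressing}

We recall the formal dressing action of $\cG=G(\C[[\lambda]])$ on potentials \cite{DPW,BP}. For $\eta\in\g[[\zeta]]$ let $\Psi_\eta$ be the solution of
\[
\partial_\zeta\Psi=\lambda^{-1}\Psi\eta,\qquad\Psi|_{\zeta=0}=1 .
\]
Its coefficient of $\zeta^k$ is a polynomial in $\lambda^{-1}$ of degree at most $k$. For $\gamma\in\cG$ there is a unique factorisation
\[
\gamma\Psi_\eta=\tilde\Psi b,\qquad
\tilde\Psi\in1+\zeta\lambda^{-1}\g[\lambda^{-1}][[\zeta]],\quad b\in G(\C[[\lambda,\zeta]]),
\]
found order by order in $\zeta$. The series $\tilde\Psi^{-1}\partial_\zeta\tilde\Psi=\lambda^{-1}b\eta b^{-1}-(\partial_\zeta b)b^{-1}$ contains only negative powers of $\lambda$. Hence $\tilde\Psi=\Psi_{\gamma\cdot\eta}$, where $\gamma\cdot\eta=b_0\eta b_0^{-1}$ and $b_0=b|_{\lambda=0}$.

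This defines an action which commutes with the $\delta_a$, and constant $\gamma$ act by conjugation. The recursion shows that $(\gamma\cdot\eta)_k$ depends algebraically on $\eta_0,\ldots,\eta_k$ and on $\gamma$ modulo $\lambda^{k+1}$. So the algebraic group $\cG_n=G(\C[\lambda]/\lambda^{n+1})$ acts on the space $\g^{n+1}$ of truncated potentials.

The element $\lambda\xi$ of the Lie algebra acts by $\eta\mapsto[[\xi,\int_0^\zeta\eta],\eta]$. The second equation of \eqref{eq:lax} therefore reads
\begin{equation}\label{eq:orbit}
\partial_\bz\eta=(A^*-\lambda\theta^*)\cdot\eta .
\end{equation}
Thus the dressing orbit of $\eta(z)$ depends holomorphically on $z$, and its invariants supply the differentials to which we apply Theorem~\ref{thm:vanishing}.

\begin{proposition}\label{prop:normal}
Let $\varphi\in\cM$. There is a point $z_0$ at which $\eta(z_0)=\gamma\cdot\tilde\eta$, where $\gamma\in\cG$ and $\Psi_{\tilde\eta}^{\pm1}$ are polynomials in $\zeta$ and $\lambda^{-1}$.
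\end{proposition}

\begin{proof}
Fix $n$ and $d$, and truncate potentials at order $n$. For $\xi\in\g^{n+1}$ let $W(\xi)$ be the space of complex polynomials of degree at most $d$ which vanish on the orbit $\cG_n\cdot\xi$. Expanding $Q(\gamma\cdot\xi)$ in a basis of regular functions of $\gamma$, we see that $W(\xi)$ is the kernel of a finite matrix $M(\xi)$ with entries polynomial in $\xi$. We index its columns by monomials. Let $\rho$ be the maximal rank of $M(\eta(z))$ for $z\in\HH$.

Where the rank is $\rho$, the row space of $M(\xi)$ has Pl\"ucker coordinates $\pi_\alpha(\xi)$. Their ratios are constant on $\cG_n$-orbits. Since $\delta_a$ acts diagonally on monomials, there are integers $w_\alpha$ such that
\[
(\pi_\alpha/\pi_\beta)(\delta_a\xi)=a^{w_\alpha-w_\beta}(\pi_\alpha/\pi_\beta)(\xi).
\]
Choose $\beta$ such that $\pi_\beta(\eta(z))$ is not identically zero. Complexify \eqref{eq:orbit} and integrate it in $\cG_n$. This shows that the orbit of $\eta(z,w)$ is independent of $w$. Hence $q=(\pi_\alpha/\pi_\beta)(\eta(z))$ is holomorphic where it is defined.

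Let $m_{\sigma\alpha}$ be the $\rho\times\rho$ minor of $M$ with rows $\sigma$ and columns $\alpha$. Let $f,g\in\cA$ be the averages over $U$ of $\sum_\sigma m_{\sigma\alpha}\overline{m_{\sigma\beta}}$ and $\sum_\sigma|m_{\sigma\beta}|^2$. Then
\[
q=y^{-(w_\alpha-w_\beta)}f[\varphi]/g[\varphi].
\]
By Theorem~\ref{thm:vanishing}, $q\equiv0$ unless $w_\alpha=w_\beta$. So for $z$ in a dense open set the Pl\"ucker vector is a weight vector, and $W(\eta(z))$ is invariant under all $\delta_a$.

By Baire's theorem we can choose $z_0$ with this property for all $n$ and $d$. Write $\eta=\eta(z_0)$. For each $n$ the closure of $\cG_n\cdot\eta$ is invariant under $\delta_2$. The orbits of $\eta$ and $\delta_2\eta$ are both open and dense in it, so they are equal.

The elements of $\cG_n$ taking $\eta$ to $\delta_2\eta$ thus form a coset of a closed subgroup. For $n'\geq n$, the images in $\cG_n$ of the corresponding cosets in $\cG_{n'}$ form a decreasing sequence of closed sets, which stabilises. Hence there is a single $\gamma'\in\cG$ with $\gamma'\cdot\eta=\delta_2\eta$.

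The stabiliser of $\eta$ in $\cG_n\times\C^*$ is an algebraic group, so it contains the semisimple part of each of its elements \cite[\S4.4]{Bor}. We may therefore replace $\gamma'$ by its semisimple part, which is compatible with truncation. Now $\gamma'$ is annihilated by a complex polynomial with distinct roots, and in each block its eigenspaces are free $\C[[\lambda]]$-modules. So $\gamma'=\gamma D\gamma^{-1}$ with $\gamma\in\cG$ and $D$ a constant diagonal matrix.

The potential $\tilde\eta=\gamma^{-1}\cdot\eta$ satisfies $\Ad_D\tilde\eta_k=2^{k+1}\tilde\eta_k$. As $\Ad_D$ has finitely many eigenvalues, a product $\tilde\eta_{k_1}\cdots\tilde\eta_{k_m}$ vanishes once $\sum(k_s+1)$ is large. The coefficients of $\Psi_{\tilde\eta}^{\pm1}$ are combinations of such products, so these series are polynomials.
\end{proof}

\begin{lemma}\label{lem:birkhoff}
Let $\mathbb L\subset\mathbb L'$ be fields containing $\C$, and let $M\in G(\mathbb L((\lambda)))$. Suppose $M=M_-M_+$, where $M_+\in G(\mathbb L'[[\lambda]])$ and $M_-^{\pm1}$ are polynomials in $\lambda^{-1}$ over $\mathbb L'$ with constant term $1$. Then $M_-$ and $M_+$ have coefficients in $\mathbb L$.
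\end{lemma}

\begin{proof}
The condition that $M_-^{-1}M$ has no pole is a finite system of linear equations over $\mathbb L$ for the coefficients of $M_-^{-1}$. Let $Z$ be the difference of two solutions over $\mathbb L'$. Then $ZM_-$ has no pole and contains only negative powers of $\lambda$, so $Z=0$. The solution is therefore unique, and hence defined over $\mathbb L$.
\end{proof}

\begin{proposition}\label{prop:rational}
For $\varphi\in\cM$ and $f\in\cA$, the function $f[\varphi]$ is rational in $x$ and $y$.
\end{proposition}

\begin{proof}
Take $z_0$ as in Proposition~\ref{prop:normal} and write $\eta=\eta(z_0)$ and $\Psi=\Psi_\eta$. The identity $\gamma\Psi_{\tilde\eta}=\Psi b$ shows that $\Psi^{\pm1}$ have poles of bounded order in $\lambda$. By Lemma~\ref{lem:birkhoff} with $\mathbb L=\C(\zeta)$, they are polynomials in $\lambda^{-1}$ with coefficients rational in $\zeta$. In particular $\eta$ is rational.

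Let $h$ solve \eqref{eq:goursat}, and let $\Phi(\zeta,\omega,\lambda)$ be the solution of
\[
\Phi^{-1}d\Phi=(h^{-1}\partial_\zeta h+\lambda^{-1}\eta)\,d\zeta+\lambda h^{-1}\eta^*h\,d\omega,\qquad\Phi(0,0,\lambda)=1 .
\]
Integrating first in $\zeta$ and then in $\omega$ gives $\Phi=\Psi B_+$ with $B_+=1+O(\lambda)$. On the other hand
\[
(\Phi h^{-1})^{-1}\partial_\zeta(\Phi h^{-1})=\lambda^{-1}h\eta h^{-1},
\]
so the opposite order gives $\Phi h^{-1}=\Xi B_-$ with $B_-=1+O(\lambda^{-1})$. Here $\Xi=\Phi|_{\zeta=0}$, and comparing differential equations shows that $\Xi^{-1}=\Psi(\bar\omega,-1/\bar\lambda)^*$. Therefore
\[
\Xi^{-1}\Psi=B_-\cdot hB_+^{-1}.
\]
The left side and its inverse are Laurent polynomials in $\lambda$ over $\C(\zeta,\omega)$. So $B_-^{\pm1}$ have poles of bounded order, and Lemma~\ref{lem:birkhoff} shows that $h$ is rational.

A $U$-invariant polynomial in the $\eta_k$ and $\eta_k^*$ is invariant under simultaneous conjugation by $G$. It may thus be evaluated in the holomorphic frame, with adjoints taken with respect to $h$. Hence $f[\varphi]$ is rational near $z_0$, and by analyticity on all of $\HH$.
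\end{proof}

\begin{lemma}\label{lem:fixed}
A fixed point $\psi$ of $P$ in $\cS$ is totally geodesic. Moreover $E=2y\theta$ and $H=[E,E^*]$ satisfy $[H,E]=2E$ and $|H|^2=8c$.
\end{lemma}

\begin{proof}
The closed group $\{(p,g)\in P\times G:\psi\circ p=g\psi\}$ maps onto $P$. The kernel fixes $\psi(i)$, so it is compact.

Lift the generator of dilations to an element $Z$ of the Lie algebra of this group. On the Lie algebra of the kernel, $\ad Z$ is skew for the trace form, which is definite there, so it has imaginary spectrum. Hence the non-zero real eigenvalue of $\ad Z$ on the Lie algebra of $P$ has an eigenvector which lifts the generator of translations. This gives a homomorphism $\varrho:P\to G$ with $\psi\circ p=\varrho(p)\psi$.

For the lift $F(z)=\varrho(p_z)F(i)$ we have $\theta=E/(2y)$ and $A=iC^*/(2y)$ with constant matrices $E$ and $C$. Equations \eqref{eq:hitchin} become
\[
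[C,E]=E,\qquad [E,E^*]+[C,C^*]=C+C^* .
\]
Pair the second equation with $Q=[C,C^*]$. We have $\langle C+C^*,Q\rangle=0$ and
\[
\langle[E,E^*],Q\rangle=\langle[Q,E],E\rangle=|[C^*,E]|^2-|E|^2=|[C^*,E]-E|^2 ,
\]
where the last step uses $\langle[C^*,E],E\rangle=|E|^2$. Thus $|[C^*,E]-E|^2+|Q|^2=0$. It follows that
\[
(\nabla_z-i/y)\theta=\frac{i}{4y^2}\bigl([C^*,E]-E\bigr)=0
\]
and that $H=C+C^*$. Hence $[H,E]=2E$ and $|H|^2=\langle[H,E],E\rangle=2|E|^2=8c$.
\end{proof}

We can now prove our main result on harmonic maps.

\begin{theorem}\label{thm:limit}
Let $N$ be a simply connected symmetric space of non-positive curvature. Let $\varphi$ be a harmonic map with constant non-zero energy density from a connected open subset of $\HH$ into $N$. Then $\varphi$ extends to $\HH$, and there are $p_\nu\in P$ and isometries $g_\nu$ of $N$ such that $g_\nu\circ\varphi\circ p_\nu$ converges smoothly on compact sets to a totally geodesic map. The energy density belongs to a finite set depending only on $N$.
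\end{theorem}

\begin{proof}
Embed $N$ in $G/U$. Theorem~\ref{thm:extension} gives the extension, which stays in $N$ by analyticity. Let $\cM$ be a minimal set in the closure of the orbit of $\varphi$, and let $\varphi'\in\cM$.

Each $f[\varphi']$ is a rational function which is bounded on $\HH$. So its reduced denominator is not divisible by $y$, and it extends continuously to all but finitely many points of the real axis. As $\cA$ has countable dimension, there is a point $x_0\in\R$ to which all these functions extend.

Let $\psi$ be a limit of $\varphi'(x_0+sz)$ as $s\to0$. Every $f[\psi]$ is constant, so $\psi$ is fixed by $P$. By Lemma~\ref{lem:fixed} it is totally geodesic. Choose $p_\nu$ with $\varphi\circ p_\nu\to\psi$ in $\cS$. Choose $g_\nu$ in the subgroup of $G$ acting transitively on $N$ so that $g_\nu\varphi(p_\nu(i))$ is the base point. A subsequence of $g_\nu\circ\varphi\circ p_\nu$ then converges to a map into $N$ which represents $\psi$.

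Finally, $(E,H,E^*)$ is an $\mathfrak{sl}_2$-triple. So the $s$th block of $H$ has integer eigenvalues of modulus less than $n_s$, and $|H|^2=8c$ takes only finitely many values.
\end{proof}

\section{Applications to minimal surfaces}\label{sec:applications}

Surfaces in this section are connected and immersed. For a minimal surface with second fundamental form $\mathrm{II}$, the Gauss equation reads
\begin{equation}\label{eq:gauss}
K=\sec-\tfrac12|\mathrm{II}|^2,
\end{equation}
where $\sec$ is the sectional curvature of the tangent plane. In a space of non-positive curvature we therefore have $K\leq0$, and flat minimal surfaces are totally geodesic. If $K$ is a negative constant then Theorem~\ref{thm:limit} applies. The extension and its limit are again conformal and induce the same metric. This proves the following.

\begin{corollary}\label{cor:values}
Let $N$ be a simply connected symmetric space of non-positive curvature. The curvature of a minimal surface of constant curvature in $N$ equals that of some totally geodesic surface in $N$. Only finitely many values occur.
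\end{corollary}

\begin{corollary}\label{cor:closed}
A closed minimal surface of constant curvature in a complete locally symmetric space of non-positive curvature is totally geodesic.
\end{corollary}

\begin{proof}
We may assume that $K<0$ and that the surface is oriented. Lift it to $\varphi:\HH\to N$. The function $|\mathrm{II}|$ is invariant under a cocompact Fuchsian group. Write the $p_\nu$ of Theorem~\ref{thm:limit} as $\gamma_\nu m_\nu$, with $\gamma_\nu$ in this group and, along a subsequence, $m_\nu\to m$ in $PSL(2,\R)$. Then $|\mathrm{II}|\circ m=\lim|\mathrm{II}|\circ p_\nu=0$.
\end{proof}

In rank one, Corollary~\ref{cor:values} leaves two possible curvatures. One of them is handled by \eqref{eq:gauss}. For the other we shall linearise at the totally geodesic limit, and the next lemma deals with the resulting equation.

\begin{lemma}\label{lem:linear}
Let $u,v,w$ be holomorphic maps from $\HH$ to finite dimensional Hermitian vector spaces such that
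\begin{equation}\label{eq:linear}
|2yu'-3iu|^2+|v|^2+y|w|^2=6|u|^2 .
\end{equation}
Then $u\equiv0$.
\end{lemma}

\begin{proof}
Use orthonormal coordinates. Let $\mathcal V$ be the $\C(z)$-span of the components of $u,u',v,w$, and let $\mathcal V_0$ be the span of the components of $u$. Treating $z$ and $\bz$ as independent, we may read \eqref{eq:linear} as an identity in $\mathcal V\otimes_\C\overline{\mathcal V}$.

Let $\ell:\mathcal V\to\C(z)$ be any $\C(z)$-linear map vanishing on $\mathcal V_0$. Applying $\ell\otimes\bar\ell$ gives
\[
4y^2|\ell(u')|^2+|\ell(v)|^2+y|\ell(w)|^2=0
\]
on $\HH$, so $\ell(u')=0$. Hence the components of $u'$ lie in $\mathcal V_0$, and $u'=Ru$ for a rational matrix $R$.

Suppose $u\not\equiv0$. Then $u$ continues holomorphically to any real point which is not a pole of $R$, and it does not vanish there. Letting $z$ tend to such a point in \eqref{eq:linear} gives $9|u|^2\leq6|u|^2$, a contradiction.
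\end{proof}

\begin{theorem}\label{thm:rankone}
Every minimal surface of constant Gauss curvature in a symmetric space of non-compact type and rank one is totally geodesic.
\end{theorem}

\begin{proof}
Scale the metric so that the maximal sectional curvature is $-1$. The Jacobi operator of a unit vector has eigenvalues $-1$ and possibly $-4$ on the orthogonal complement of that vector. So a totally geodesic surface has curvature $-1$ or $-4$, and by Corollary~\ref{cor:values} so does our surface. If $K=-1$ then $\mathrm{II}=0$ by \eqref{eq:gauss}.

Suppose then that $K=-4$ and that the surface is not totally geodesic. Theorem~\ref{thm:limit} gives a conformal solution $\varphi:\HH\to N$ and translates $\varphi_\nu$ converging to a totally geodesic map $\psi$. The plane tangent to $\psi$ has the least sectional curvature in $N$.

Write $N=G_0/K_0$, with Cartan decomposition $\kk\oplus\p$, and embed $G_0$ in $G$ by the adjoint representation. We use convergent lifts to $G_0$, so that $\theta\in\p^\C$ and $A\in\kk^\C$. The formulae below are unaffected by the scale of the metric.

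\smallskip
\emph{The structure equations.}
For a quantity of weight $m$, that is, a tensor of type $dz^m$ written in the unit frame, the covariant derivatives are
\[
\nabla'=2y\nabla_z-im,\qquad\nabla''=2y\nabla_\bz-im .
\]
They raise and lower the weight by one respectively, and taking adjoints changes its sign. Put
\[
E=2y\theta,\qquad H=[E,E^*],\qquad E_1=\nabla'E,\qquad T=[H,E]-2E,
\]
of weights $1,0,2,1$. Then $\nabla''\nabla'-\nabla'\nabla''=\ad H-2m$ and $\nabla''E=0$. Hence
\begin{equation}\label{eq:structure}
\begin{gathered}
\nabla''E_1=T,\qquad \nabla''T=-(\ad E)^2E_1^*,\\
\nabla'T=(\ad E\,\ad E^*+\ad H-2)E_1 .
\end{gathered}
\end{equation}
Since $|E|$ is constant and $\tr E^2=0$, the vector $E_1$ is orthogonal to $E$ and $E^*$. Differentiating $\langle E_1,E\rangle=0$ gives
\begin{equation}\label{eq:bochner}
|E_1|^2=2|E|^2-|H|^2,\qquad \nabla'|E_1|^2=-2\langle E_1,T\rangle .
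\end{equation}

\smallskip
\emph{The algebra near the limit.}
For $\psi$ we have $E_1=T=0$, and the values of $E$ lie in a single $K_0$-orbit. Let $E_0$ be a point of this orbit and let $(E_0,H_0,E_0^*)$ be its $\mathfrak{sl}_2$-triple.

The vectors $X=E_0+E_0^*$ and $X'=i(E_0-E_0^*)$ span a plane of least curvature, and $(\ad X)^2X'=4X'$. So $4$ is the largest eigenvalue of $(\ad X)^2$ on $\p$, and hence on $\kk\oplus\p$. As $X$ is conjugate to $H_0$, the eigenvalues of $\ad H_0$ are integers between $-2$ and $2$. Denote its eigenspaces in $\p^\C$ and $\kk^\C$ by $\p_l$ and $\kk_l$.

Since the rank is one, the centraliser of $X$ in $\p^\C$ is $\C X$. For $\xi\in\p_2$ the vector $\xi-\frac12(\ad E_0^*)^2\xi$ commutes with $X$. So $\p_2=\C E_0$ and $\p_{-2}=\C E_0^*$. Also, no non-zero element of $\p^\C$ commutes with the whole triple. So $\p_0=[\kk_{-2},E_0]$, and $\p_1=[\kk_{-1},E_0]$ by the representation theory of $\mathfrak{sl}_2$. For $\xi$ in $\kk_{-1}$ or $\kk_{-2}$ we have $\xi-\xi^*\in\kk$ and $[\xi^*,E_0]=0$. Hence the tangent space $[\kk,E_0]$ to the orbit contains $i\R E_0\oplus\p_1\oplus\p_0$.

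Now let $E\in\p^\C$ be close to the orbit, with $|E|=|E_0|$ and $\tr E^2=0$. Take $E_0$ to be the nearest point of the orbit. Then $E=\alpha E_0+\xi+\beta E_0^*$ with $\alpha>0$ and $\xi\in\p_{-1}$, and $\tr E^2=0$ forces $\beta=0$. Since $\pm3$ are not eigenvalues,
\[
H=\alpha^2H_0+[\xi,\xi^*],\qquad \alpha^2=1-|\xi|^2/|E_0|^2 .
\]
Using $|H_0|^2=2|E_0|^2$ and $\langle[\xi,\xi^*],H_0\rangle=-|\xi|^2$, we obtain
\[
T=-3\xi+O(|\xi|^2),\qquad 2|E|^2-|H|^2=6|\xi|^2+O(|\xi|^4).
\]
By \eqref{eq:bochner}, on any compact subset of $\HH$ the maps $\varphi_\nu$ with $\nu$ large therefore satisfy
\begin{equation}\label{eq:near}
|E_1|^2=\tfrac23|T|^2+O(|T|^3),\qquad [H,T]=-T+O(|T|^2).
\end{equation}

\smallskip
\emph{The linearisation.}
By \eqref{eq:bochner} and \eqref{eq:near}, the gradient of $|E_1|^2$ is bounded by a constant multiple of $|E_1|^2$ on compact sets. Let $\varepsilon_\nu$ be the value of $|E_1|$ at $i$ for $\varphi_\nu$. If $\varepsilon_\nu=0$ for a large $\nu$, then $E_1$ vanishes near $i$, and $\varphi$ is totally geodesic by analyticity. So $\varepsilon_\nu>0$, and $E_1/\varepsilon_\nu$ and $T/\varepsilon_\nu$ are locally bounded.

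The first line of \eqref{eq:structure} is a linear elliptic system for this pair, with smoothly convergent coefficients. Along a subsequence, $E_1/\varepsilon_\nu\to\sigma$ and $T/\varepsilon_\nu\to-3\xi$ smoothly on compact sets.

Along $\psi$ the eigenspaces $\p_l$ of $\ad H$ form parallel subbundles. The limit $\sigma$ is orthogonal to $E$ and $E^*$, so $\sigma=\sigma_1+\sigma_0+\sigma_{-1}$ with $\sigma_l\in\p_l$. By \eqref{eq:near}, $\xi$ lies in $\p_{-1}$ and $|\sigma|^2=6|\xi|^2$. Also $|\sigma(i)|=1$. Passing to the limit in \eqref{eq:structure} and taking components gives
\[
\nabla''\sigma_1=\nabla''\sigma_0=0,\qquad\nabla''\xi=0,\qquad\nabla'\xi=\sigma_{-1}.
\]

The connection on $\p_l$ has scalar curvature form, since $\ad H=l$ there. So $\p_l$ has a unitary frame in which, on quantities of weight $m$,
\[
\nabla'=2y\partial_z-i(m-\tfrac l2),\qquad\nabla''=2y\partial_\bz-i(m-\tfrac l2).
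\]
In these frames $\xi=y^{3/2}u$, $\sigma_1=y^{3/2}v$ and $\sigma_0=y^2w$ with $u,v,w$ holomorphic, and $\sigma_{-1}=y^{3/2}(2yu'-3iu)$. The identity $|\sigma|^2=6|\xi|^2$ is now \eqref{eq:linear}. By Lemma~\ref{lem:linear} we have $\xi\equiv0$, which contradicts $|\sigma(i)|=1$.
\end{proof}

\begin{rem}\label{rem:example}
Consider the map $(s,t)\mapsto(s+i\sin t,\ t)$ from the strip $0<t<\pi$ into $\HH\times\R$, which is one of the surfaces in \cite{Dan}. It induces the metric $(ds^2+dt^2)/\sin^2t$, so it is conformal and has curvature $-1$. Both of its components are harmonic, so it is minimal. It is not totally geodesic, because the gradient of the height function has non-constant length $\sin t$.
\end{rem}

A symmetric space of non-compact type and rank at least two contains a totally geodesic product of a hyperbolic plane and a line. To obtain one, take the plane associated with a restricted root, together with a line in the kernel of that root. Theorem~\ref{thm:rankone} and Remark~\ref{rem:example} therefore give our final conclusion.

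\begin{corollary}
A symmetric space of non-compact type has rank one if and only if all of its minimal surfaces of constant curvature are totally geodesic. In particular, for every $n$, a minimal surface of constant curvature in $\C H^n$ is an open part of a complex geodesic or of a totally geodesic, totally real hyperbolic plane.
\end{corollary}

\end{document}
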